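\documentclass[11pt,oneside]{amsart}

\usepackage{geometry}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}

\newcounter{cthm}
\renewcommand{\thecthm}{\Alph{cthm}}
\newtheorem{thmb}[cthm]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{corr}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[equation]{Notation}
\newtheorem{defin}[equation]{Definition}
\newtheorem{problem}[equation]{Problem}
\newtheorem{question}[equation]{Question}
\newtheorem{exam}[equation]{Example}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{On complete toric varieties without contractions}
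\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a complete $\QQ$-factorial toric fourfold of Picard number greater than one such that every morphism from it to a variety is finite or constant. Such varieties also exist in all higher dimensions. It follows that the smallest dimension of a complete $\QQ$-factorial toric variety without elementary contractions is four, which answers a question of Fujino and Sato. In combinatorial terms, we obtain a geodesic triangulation of the three-sphere, with vertices in general position, that has no bistellar flips.
\end{abstract}

\section*{Introduction}
A \emph{contraction} is a proper morphism $f\colon X\to Y$ of normal varieties with $f_*\mathcal{O}_X=\mathcal{O}_Y$. It is \emph{elementary} if the numerical classes of the contracted curves span a line. We call a complete normal variety \emph{contraction-free} if each of its contractions is an isomorphism or the map to a point. By Stein factorization, this means that every morphism from it to a variety is finite or constant.

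Elementary contractions are the steps of the Minimal Model Program. By toric Mori theory \cite{Re83}, a projective $\QQ$-factorial toric variety of positive dimension always has one. Non-projective varieties behave differently. Already in dimension $3$ there are smooth complete toric varieties without non-trivial nef line bundles \cite{FP05}. Nevertheless, Fujino and Sato showed that every complete $\QQ$-factorial toric variety of dimension $1$, $2$ or $3$ has an elementary contraction, see \cite[Section 1]{FS26}.

Birational elementary contractions of a toric variety correspond to bistellar flips of its fan. Santos \cite{Sa00} found a triangulation of $324$ points in $\RR^6$ without flips. By completing the corresponding fan, Fujino and Sato \cite{FS26} obtained a complete $\QQ$-factorial toric sevenfold with no elementary contraction. It still has a birational contraction of higher relative Picard number \cite[Remark 7.1]{FS26}. They asked for the smallest dimension in which elementary contractions can be absent, and in particular whether this happens in dimension $4$, $5$ or $6$, see \cite[Question 1.4]{FS26}. Our main result answers this question.

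\begin{thmb}\label{main}
For every $n\geq 4$ there is a contraction-free complete $\QQ$-factorial toric variety $X$ of dimension $n$ with $\rho(X)>1$. In particular, $X$ has no elementary contraction. Thus a complete $\QQ$-factorial toric variety of dimension $n\geq1$ without elementary contractions exists if and only if $n\geq 4$.
\end{thmb}

Fujino and Sato had conjectured that every complete $\QQ$-factorial toric variety can be made projective by flips, flops and anti-flips. They proved this in dimension $3$ and found counterexamples in dimension $5$ and in dimensions at least $7$, see \cite[Section 1]{FS26}. By Theorem \ref{main} the conjecture fails in every dimension $n\geq 4$. We also get a triangulation without flips of a vector configuration of rank $4$, see Corollary \ref{noflips}. The configuration of \cite{Sa00} has rank~$7$. Our varieties are not claimed to be smooth, and we do not estimate their Picard numbers.

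If a morphism contracts a curve that has positive self-intersection on a surface, then it contracts the surface. We construct a fourfold on which, for this reason, the contraction of one invariant curve spreads to all of them. Its fan is the cone over a fine triangulation of $S^3$ that follows the Hopf fibration. Over each triangle of the base lies a closed staircase of tetrahedra. Such staircases are familiar from the $600$-cell, and triangulated circle bundles in general are described in \cite{MS17}. The use of cyclically arranged staircases to obstruct flips goes back to \cite{Sa00}.

For half of the invariant curves, the relevant self-intersection is governed by the direction in which neighbouring fibers twist around each other. For the round Hopf fibration it has the wrong sign. We reverse the sign by a rapidly oscillating diffeomorphism of the sphere, in the spirit of the corrugations of Nash \cite{Na54}. The other half of the curves is handled by sliding the vertices along the fibers.

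\

Section \ref{prelim} collects the facts on toric varieties and fans that we need. In Section~\ref{twisting} we construct the diffeomorphism, and in Section \ref{triang} the fan. Section \ref{example} shows what goes wrong for the round sphere. Theorem \ref{main} is proved in Section \ref{final}.

\section{Notation and conventions}\label{notation}
Varieties are separated and defined over an algebraically closed field of any characteristic. Real and complex numbers are used only to construct a fan. Our reference for toric geometry is \cite{CLS11}. We write:

\begin{itemize}[leftmargin=*]
\item $V(\sigma)$: the closed invariant subvariety corresponding to a cone $\sigma$;
\item $\det$: the determinant on $\CC^2=\RR^4$ in the basis $(1,0),(i,0),(0,1),(0,i)$;
\item $M$: the unit sphere in $\CC^2$, with the inclusion $\Phi_0\colon M\to\RR^4$;
\item $\pi\colon M\to B$: the Hopf fibration over $B=\mathbb{CP}^1$;
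\item $u$: the vector field on $M$ generating the action $x\mapsto e^{i\theta}x$;
\item $\mu$: the rotation invariant area form on $B$ of total area $2\pi$.
\end{itemize}

We give $B$ the complex orientation and view it as a round sphere with poles $(1:0)$ and $(0:1)$. A tangent vector to $M$ is \emph{horizontal} if it is orthogonal to $u$. In the coordinates
\begin{equation}\label{coord}
(\theta,y)\longmapsto e^{i\theta}(1,y)/\sqrt{1+|y|^2},\qquad y\in\CC,
\end{equation}
the horizontal vectors form the kernel of $d\theta+\mathrm{Im}(\bar y\,dy)/(1+|y|^2)$. The differential of this form is $\mu$. Hence parallel transport around the positively oriented boundary of a disc of area $S$ in $B$ is multiplication by $e^{-iS}$.

\section{Preliminaries}\label{prelim}
Let $X$ be the toric variety of a complete simplicial fan in $\RR^n$, where $n\geq2$. A \emph{wall} is a cone $\tau=\langle m_1,\dots,m_{n-1}\rangle$ of codimension one. Let $a$ and $b$ be the remaining generators of the two maximal cones containing $\tau$. There is a \emph{wall relation}
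\begin{equation}\label{wallrel}
\alpha a+\beta b+\sum c_jm_j=0,\qquad \alpha,\beta>0,
\end{equation}
unique up to a positive factor.

\begin{defin}
Let $e$ be the face of $\tau$ obtained by omitting $m_j$. We say that $\tau$ is \emph{positive along $e$} if $c_j>0$.
\end{defin}

Reducing \eqref{wallrel} modulo the span of $e$, we get the wall relation of the curve $V(\tau)$ on the surface $V(e)$. So $\tau$ is positive along $e$ exactly when $V(\tau)$ has positive self-intersection on $V(e)$, see \cite[Section 6.4]{CLS11}.

\begin{lem}\label{spread}
Let $\tau$ be positive along $e$. If a morphism $f\colon X\to Y$ to a variety maps $V(\tau)$ to a point, then it maps $V(e)$ to a point.
\end{lem}
\begin{proof}
Put $C=V(\tau)$ and $S=V(e)$, and assume that $f(S)$ is not a point. On an affine neighbourhood of $f(C)$ choose a regular function that vanishes at $f(C)$ but not identically on $f(S)$. Its pull-back to $S$ is a non-zero rational function with divisor $kC+D-D'$. Here $k>0$, the divisor $D$ is effective and does not contain $C$, and $D'$ is disjoint from $C$. Then $0=kC^2+C\cdot D>0$, which is absurd.
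\end{proof}

\begin{lem}\label{toric}
Let $f\colon X\to Y$ be a contraction. If $f$ is not an isomorphism, then it contracts an invariant curve. If all torus fixed points of $X$ have the same image, then $Y$ is a point.
\end{lem}
\begin{proof}
The target of a contraction of a toric variety has a toric structure for which the contraction is a toric morphism, see \cite[Theorem A.1]{FS26}. If $f$ is not an isomorphism, the locus in $Y$ over which the fibers have positive dimension is non-empty, closed and invariant. So it contains a fixed point, and the fiber over this point contains an invariant curve. For the second claim, every fixed point of $Y$ is the image of a fixed point of $X$, and a complete toric variety with only one fixed point is a point.
\end{proof}

We will recognize fans by the following standard criterion, cf. \cite[Section 4.5]{DRS10}.

\begin{lem}\label{criterion}
Let $\KK$ be a finite pure simplicial complex of dimension $n-1$ in which each $(n-2)$-face lies in exactly two facets. Assign to each vertex $x$ a vector $P(x)\in\RR^n$. Assume that the vectors of each facet are linearly independent. Assume also that for any two facets with a common $(n-2)$-face, the two remaining vectors lie on opposite sides of the hyperplane spanned by this face. Then a general point of $\RR^n$ lies in the cones of exactly $d$ facets, where $d\geq1$ does not depend on the point. If $d=1$, the cones of the faces of $\KK$ form a complete simplicial fan with face complex $\KK$.
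\end{lem}
\begin{proof}
Join two general points by a general path. It misses the cones of codimension at least two. Whenever it crosses the cone of an $(n-2)$-face, it leaves the cone of one adjacent facet and enters that of the other. This proves the first claim.

Let $z$ lie in the relative interior of the cone of a face $\tau$. Apply the first claim to the link of $\tau$, in the quotient of $\RR^n$ by the span of $\tau$. We see that the cones of the facets containing $\tau$ cover a neighbourhood of $z$. Suppose that $d=1$ and that $z$ also lies in the relative interior of the cone of $\tau'$. A general point near $z$ lies in the cone of only one facet, so this facet contains both $\tau$ and $\tau'$. Its vectors are independent, hence $\tau=\tau'$. Thus the relative interiors of the cones partition $\RR^n$.
\end{proof}

\section{Twisting the Hopf fibration}\label{twisting}
\begin{defin}
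Let $\Phi\colon M\to\RR^4\setminus\{0\}$ be a smooth map. Define a function $J$ on $M$ by
$$\det\bigl(\Phi,\ d\Phi(u),\ d\Phi(\xi_1),\ d\Phi(\xi_2)\bigr)=J\cdot\mu(\pi_*\xi_1,\pi_*\xi_2).$$
We call $\Phi$ \emph{admissible} if $J>0$ and $\Phi/|\Phi|$ is a diffeomorphism onto the unit sphere. The \emph{twist} of $\Phi$ is the quadratic form
$$q_\Phi(\xi)=\det\Bigl(\Phi(x),\ d\Phi(u),\ d\Phi(\xi),\ \frac{d}{d\theta}\Big|_{\theta=0}d\Phi(e^{i\theta}\xi)\Bigr),\qquad \xi\in T_xM.$$
\end{defin}

Admissibility is an open condition in the $C^1$-topology. The inclusion $\Phi_0$ is admissible, and $q_{\Phi_0}(\xi)=|\xi|^2$ for horizontal $\xi$. The twist involves second derivatives, so a $C^1$-small perturbation may change its sign. We do this first along the two fibers over the poles.

\begin{lem}\label{poles}
There is an admissible map $\Phi$ such that $q_\Phi$ is negative definite on the horizontal planes at all points over the poles.
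\end{lem}
\begin{proof}
We perturb $\Phi_0$ in a small neighbourhood of the fiber $y=0$, using the coordinates \eqref{coord}. The second fiber is treated by exchanging the coordinates of $\CC^2$. For $0<a<1$ and a positive integer $\omega$ put
$$g=ae^{i\omega\theta},\qquad \gamma=\frac{g}{i(\omega+1)},\qquad \psi(y)=-\mathrm{Re}(\bar gy),\qquad S(y)=-\frac14g^2\bar y.$$
Fix a smooth compactly supported function $\chi$ on $\CC$ equal to $1$ near $0$, and let
$$\Phi=\Phi_0+\chi(\omega y)\,e^{i\theta}\bigl(i\psi(y),\ \gamma+S(y)\bigr).$$
On the support of the perturbation $|y|=O(1/\omega)$. So its $C^1$-norm is $O(a)$ uniformly in~$\omega$, and $\Phi$ is admissible for small $a$.

A unit horizontal vector at a point $(\theta,0)$ is a number $\xi\in\CC$ with $|\xi|=1$. Write $\psi=\psi(\xi)$ and $S=S(\xi)$, and denote derivatives in $\theta$ by primes. After multiplication by $e^{-i\theta}$, the four vectors in the definition of $q_\Phi(\xi)$ become
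$$(1,\gamma),\qquad (i,g),\qquad (i\psi,\ \xi+S),\qquad (i\psi',S')+O(1).$$
Here $\gamma=O(1/\omega)$ and $\psi',S'=O(\omega)$. With the notation $z\times w=\mathrm{Im}(\bar zw)$ we get
$$q_\Phi(\xi)=(\xi+S-\psi g)\times(S'-\psi'g)+O(1).$$
The first factor is $\xi+O(a^2)$. The second one is
$$-\frac{i\omega}{2}g^2\bar\xi+\frac{\omega}{2}\bigl(ig^2\bar\xi-ia^2\xi\bigr)=-\frac{i\omega a^2}{2}\,\xi.$$
Therefore $q_\Phi(\xi)=-\frac12\omega a^2(1+O(a^2))+O(1)$. It remains to take $a$ small and then $\omega$ large.
\end{proof}

Away from these two fibers we change the sign of the twist in one horizontal direction only. The model is the following family of doubly periodic surfaces in $\RR^3$, whose standard basis we denote by $e_1,e_2,e_3$.

\begin{lem}\label{periodic}
There is a family of maps $\Psi_a\colon\RR^2\to\RR^3$, smooth in $(a,s,t)$ and $2\pi$-periodic in $s$ and in $t$, such that $\Psi_0=0$ and for all small $a>0$ the function
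$$\Delta_a=\det\bigl(e_1+\partial_s\Psi_a,\ e_2+\partial_t\Psi_a,\ \partial_s\partial_t\Psi_a\bigr)$$
is everywhere positive.
\end{lem}
\begin{proof}
Let $W=(\cos s\cos t,\ \sin s\sin t,\ W_3)$, where
$$W_3=a\,(\sin s\cos s\cos t+\sin s\sin t\cos t)-\frac{a^2}{2}\cos2s\cos2t.$$
Each term of $W$ is a product of a function of $s$ and a function of $t$, both with mean value zero. So $W=\partial_s\partial_t\Theta$ for a doubly periodic map $\Theta$ depending polynomially on $a$. Put
$$\Psi_a=a\,(0,\sin s,-\cos s)+a\,(-\cos t,0,\sin t)+a^3\Theta.$$
Up to $O(a^3)$, the first two vectors in $\Delta_a$ are $(1,a\cos s,a\sin s)$ and $(a\sin t,1,a\cos t)$. Their cross product is
$$\nu=\bigl(a^2\cos s\cos t-a\sin s,\ \ a^2\sin s\sin t-a\cos t,\ \ 1-a^2\cos s\sin t\bigr).$$
In the scalar product $\nu\cdot W$ the terms linear in $a$ cancel. Since
$$\cos^2s\cos^2t+\sin^2s\sin^2t=\tfrac12(1+\cos2s\cos2t),$$
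we obtain $\nu\cdot W=a^2/2+O(a^3)$. Hence $\Delta_a=a^5/2+O(a^6)$.
\end{proof}

Let $\xi_0$ be the horizontal lift of the vector field that rotates $B$ about the poles. It commutes with $u$. Thus near each point not lying over a pole there are coordinates $(s,t,r)$ with $u=\partial_s$ and $\xi_0=\partial_t$. In such a chart
$$q_\Phi(\xi_0)=\det(\Phi,\Phi_s,\Phi_t,\Phi_{st}).$$

\begin{lem}\label{local}
Let $\Phi$ be admissible, let $K$ be a compact subset of such a chart, and let $\eta>0$. There is an admissible map $\widetilde\Phi$, equal to $\Phi$ outside the chart, such that $q_{\widetilde\Phi}(\xi_0)<0$ on $K$ and $q_{\widetilde\Phi}(\xi_0)\leq q_\Phi(\xi_0)+\eta$ everywhere.
\end{lem}
\begin{proof}
Changing the sign of $r$ if necessary, we may assume that $D=\det(\Phi,\Phi_s,\Phi_t,\Phi_r)$ is negative. Let $L$ be the matrix with columns $\Phi_s,\Phi_t,\Phi_r$. Choose a smooth function $\chi$ with compact support in the chart such that $0\leq\chi\leq1$ and $\chi|_K=1$. Put
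$$\widetilde\Phi=\Phi+\omega^{-1}L\,\Psi_{a\chi(s,t,r)}(\omega s,\omega t).$$
Since $\Psi_0=0$, the map $(s,t,r,s',t')\mapsto\Psi_{a\chi(s,t,r)}(s',t')$ and its first two derivatives are $O(a)$. Uniformly in $\omega\geq1$ we therefore have
\begin{gather*}
\widetilde\Phi=\Phi+O(a/\omega),\qquad \widetilde\Phi_r=\Phi_r+O(a/\omega),\\
\widetilde\Phi_s=L(e_1+\partial_s\Psi)+O(a/\omega),\qquad \widetilde\Phi_t=L(e_2+\partial_t\Psi)+O(a/\omega),\\
\widetilde\Phi_{st}=\omega L\,\partial_s\partial_t\Psi+\Phi_{st}+O(a).
\end{gather*}
Here the derivatives of $\Psi$ are those of Lemma \ref{periodic}, evaluated at the parameter $a\chi$ and the point $(\omega s,\omega t)$. So $\widetilde\Phi$ is $O(a)$-close to $\Phi$ in the $C^1$-norm, and
$$q_{\widetilde\Phi}(\xi_0)=\omega D\,\Delta_{a\chi}(\omega s,\omega t)+q_\Phi(\xi_0)+O(a).$$
Fix $a$ so small that $\widetilde\Phi$ is admissible, the last term is at most $\eta$, and Lemma \ref{periodic} applies. Then the first term is non-positive everywhere, and on $K$ it tends uniformly to $-\infty$ as $\omega\to\infty$.
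\end{proof}

Let $\Omega_0$ be the set of unit tangent vectors to $B$ that are tangent to a parallel or based at a pole. It is compact.

\begin{proposition}\label{negative}
There are an admissible map $\Phi$ and a compact neighbourhood $\Omega$ of $\Omega_0$ in the unit tangent bundle of $B$ such that $q_\Phi<0$ on all horizontal lifts of vectors in $\Omega$.
\end{proposition}
\begin{proof}
Start with the map of Lemma \ref{poles}. Choose open neighbourhoods $U'$ and $U$ of the two polar fibers such that $\overline{U'}\subset U$ and the twist is negative definite on the horizontal planes at the points of $\overline U$. Cover $M\setminus U$ by compact sets $K_1,\dots,K_l$, each lying in a chart as above that is disjoint from $U'$. Apply Lemma \ref{local} to them in turn. At the $j$-th step take $\eta$ so small that the twist of $\xi_0$ stays negative on the compact set
$$(\overline U\setminus U')\cup K_1\cup\dots\cup K_{j-1}.$$
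The map does not change on $U'$. So the final twist is negative on all horizontal lifts of vectors in $\Omega_0$. By compactness the same holds for a neighbourhood of $\Omega_0$.
\end{proof}

\section{Triangulations of the sphere}\label{triang}
\begin{notation}\label{setup}
Fix an admissible map $\Phi$ and a compact neighbourhood $\Omega$ of $\Omega_0$. Let $N$ be a large integer, and put
$$\eps=1/N,\qquad m=6N^2,\qquad \delta=2\pi/m=\pi\eps^2/3.$$
The constants below may depend on $\Phi$ and $\Omega$, but not on $N$ or on the position in the triangulation. For nearby points $v,w\in B$ put $y_{vw}=\exp_v^{-1}(w)\in T_vB$.
\end{notation}

\begin{lem}\label{base}
There is $c>0$ such that for every large $N$ the sphere $B$ has a triangulation $\TT$, with smooth edges and vertices of degree at most $6$, satisfying the following conditions.
\begin{enumerate}[label=\textup{(\roman*)},leftmargin=*]
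\item There are $2m$ triangles, each of area $\delta/2$, and the edges have length $O(\eps)$.
\item One has $\mu(y_{vw},y_{vw'})\geq c\eps^2$ for each positively oriented triangle $vww'$.
\item For each edge $vw$ the vector $y_{vw}/|y_{vw}|$ lies in $\Omega$.
\item The sum of the numbers $|\mu(y_{vw},y_{vw'})-\delta|$, over all positively oriented triangles $vww'$ with a chosen first vertex $v$, tends to $0$ as $N\to\infty$.
\end{enumerate}
\end{lem}
\begin{proof}
Divide a regular hexagon centred at the origin into $6N^2$ equilateral triangles. Map the hexagon onto the unit disc by $tp\mapsto te^{i\varphi(p)}$. Here $0\leq t\leq1$, the point $p$ runs over the boundary, and $\varphi(p)$ is proportional to the arc length measured from a corner. This map is Lipschitz and multiplies areas by a constant. It is smooth on each of the six closed sectors away from the centre.

The vertices go to the centre and to $6j$ equally spaced points on each circle of radius $j\eps$, where $1\leq j\leq N$. Every triangle has two consecutive vertices on one such circle. Its third vertex lies at radius $(j\pm1)\eps$ in the closed angular sector spanned by the first two. Put $\kappa=\pi/(6j)$. The chord joining the first two vertices has length $2j\eps\sin\kappa\geq\eps$. The third vertex lies on the outer side of this chord at distance at least $\eps\cos\kappa$, or on the inner side at distance at least $\eps(j\cos\kappa-j+1)$, respectively. Both numbers exceed $\eps/2$. So the straight triangle with the same vertices has the correct orientation and area at least $\eps^2/4$.

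Let $\zeta\in[-1,1]$ and $\varphi$ be the height and the longitude on $B$. The formulas $te^{i\varphi}\mapsto(\pm(1-t^2),\varphi)$ define diffeomorphisms of the closed disc onto the two closed hemispheres. They multiply areas by the same constant and give a triangulation of $B$. Let $\TT$ be its image under the area-preserving diffeomorphism
$$(\zeta,\varphi)\longmapsto(\zeta,\varphi+k\zeta),$$
where $k$ will not depend on $N$. Then (i) holds. Condition (ii) follows from the estimate in the disc, since we have applied fixed diffeomorphisms. For (iv), note that each term is $O(\eps^2)$, and that outside any fixed neighbourhood of the poles each term is $O(\eps^3)$ by Taylor's formula.

It remains to choose $k$. The set $\Omega$ contains all unit vectors based in some polar caps. It also contains all unit vectors outside the caps that make a sufficiently small angle with the parallels. Consider an edge $vw$ with $v$ outside the caps. If $v$ and $w$ lie on one parallel, then $y_{vw}$ makes an angle $O(\eps)$ with it. Otherwise, before the last diffeomorphism is applied, the increments along the edge satisfy $|\Delta\varphi|\leq C|\Delta\zeta|$, where $C$ depends only on the caps. Afterwards $|\Delta\varphi|\geq(k-C)|\Delta\zeta|$. So (iii) holds if $k$ is large.
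\end{proof}

We now lift $\TT$ to $M$. For $x\in M$ write $x^+=e^{i\delta}x$. For an oriented edge $vw$ let
$$s_{vw}\colon\pi^{-1}(v)\longrightarrow\pi^{-1}(w)$$
be the parallel transport along the edge followed by multiplication by $e^{i\delta/2}$. The transport around a positively oriented triangle $vww'$ is multiplication by $e^{-i\delta/2}$. Hence
\begin{equation}\label{holonomy}
s_{wv}s_{vw}(x)=x^+,\qquad s_{w'v}s_{ww'}s_{vw}(x)=x^+.
\end{equation}
Since $B$ is simply connected, the composition of these maps along any closed edge path is a power of $e^{i\delta}$. So we can choose orbits $A_v\subset\pi^{-1}(v)$ of the map $x\mapsto x^+$ such that $s_{vw}(A_v)=A_w$ for all edges. Each $A_v$ has $m$ points.

\begin{defin}
Let $\KK$ be the simplicial complex on $\bigcup A_v$ whose facets are the tetrahedra
$$\{x,\ x^+,\ s_{vw}(x),\ s_{vw'}(x)\},$$
where $vww'$ is a triangle of $\TT$ and $x\in A_v$. A \emph{rung} is an edge of $\KK$ whose ends lie in different fibers.
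\end{defin}

Let us describe the faces of $\KK$. Going around a positively oriented triangle of $\TT$ and applying the maps $s$, we list the points over its vertices as $p_j$, $j\in\ZZ/3m$. By \eqref{holonomy} one has $p_{j+3}=p_j^+$, and $p_{j+2}=s_{vw'}(p_j)$ if $p_j\in A_v$ and $vww'$ is the triangle. So the tetrahedra over this triangle are
$$\{p_j,p_{j+1},p_{j+2},p_{j+3}\}.$$
Going back and forth along an edge of $\TT$, we list the points over its ends as $z_j$, $j\in\ZZ/2m$, with $z_{j+2}=z_j^+$. The rungs over this edge are the pairs $\{z_j,z_{j+1}\}$. The two-dimensional faces of $\KK$, which we also call walls, are of two kinds.
\begin{itemize}[leftmargin=*]
\item \textbf{Transverse walls} $\{p_{j+1},p_{j+2},p_{j+3}\}$. Such a wall lies in two tetrahedra, with remaining vertices $p_j$ and $p_{j+4}$.
\item \textbf{Lateral walls} $\{z_j,z_{j+1},z_{j+2}\}$. Such a wall lies in two tetrahedra, one over each of the two triangles of $\TT$ adjacent to the edge.
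\end{itemize}

Choose numbers $h_v\in[0,\eps^{3/2}]$, called \emph{shifts}, and put
$$P(x)=\Phi(e^{ih_v}x)\in\RR^4,\qquad x\in A_v.$$
We abbreviate $\det(P(x_1),\dots,P(x_4))$ to $[x_1,x_2,x_3,x_4]$. All estimates in this section are uniform in the shifts.

Fix $x\in A_v$. For $y\in T_vB$ let $x(y)$ be the end of the horizontal lift, starting at $x$, of the geodesic from $v$ to $\exp_v(y)$. Put $G(\theta,y)=\Phi(e^{i\theta}x(y))$. Below $G$ and its derivatives are evaluated at $(0,0)$. Let $w$ be equal or adjacent to $v$. We call $z\in A_w$ \emph{close to $x$} if it is joined to $x$ by at most three edges of $\KK$.

\begin{lem}\label{taylor}
If $z\in A_w$ is close to $x$, then
\begin{align}
P(z)&=G+h_wG_\theta+G_y(y_{vw})+O(\eps^2),\label{first}\\
\delta^{-1}\bigl(P(z^+)-P(z)\bigr)&=G_\theta+G_{\theta y}(y_{vw})+O(\eps^{3/2}).\label{second}
\end{align}
Let $z'\in A_{w'}$ also be close to $x$, and let $\xi\in T_xM$ be the horizontal lift of $y_{vw}$. Then
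\begin{align}
[x,x^+,z,z']&=\delta\bigl(J(x)\,\mu(y_{vw},y_{vw'})+O(\eps^{5/2})\bigr),\label{vol}\\
[x,x^+,z,z^+]&=\delta^2\bigl(q_\Phi(\xi)+O(\eps^{5/2})\bigr).\label{tw}
\end{align}
\end{lem}
\begin{proof}
The transport around a loop of length $O(\eps)$ is a rotation by $O(\eps^2)$, and $\delta=O(\eps^2)$. Hence $P(z)=G(\theta,y_{vw})$ and $P(z^+)=G(\theta+\delta,y_{vw})$ with $\theta=h_w+O(\eps^2)$. Now \eqref{first} and \eqref{second} follow from Taylor's formula.

Subtracting columns, we may compute both determinants with the first three columns
$$G+O(\eps),\qquad \delta\bigl(G_\theta+O(\eps)\bigr),\qquad G_y(y_{vw})+O(\eps^{3/2}).$$
In \eqref{vol} the last column is $P(z')-P(x)=G_y(y_{vw'})+O(\eps^{3/2})$. In \eqref{tw} it is
$$\bigl(P(z^+)-P(z)\bigr)-\bigl(P(x^+)-P(x)\bigr)=\delta\bigl(G_{\theta y}(y_{vw})+O(\eps^{3/2})\bigr).$$
The definitions of $J$ and $q_\Phi$ give the claim.
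\end{proof}

\begin{proposition}\label{fan}
For large $N$ and any shifts, the cones spanned by the vectors $P(x)$ over the faces of $\KK$ form a complete simplicial fan $\Sigma$ in $\RR^4$. This remains true after a sufficiently small perturbation of the vectors.
\end{proposition}
\begin{proof}
We apply Lemma \ref{criterion}. By \eqref{vol} and Lemma \ref{base}(ii), over each triangle of $\TT$ one has
\begin{equation}\label{orient}
[p_j,p_{j+3},p_{j+1},p_{j+2}]>0\qquad\text{for all } j.
\end{equation}
So the vectors of each tetrahedron are independent. Replacing $j$ by $j+1$ and making an odd permutation of the columns, we get $[p_{j+4},p_{j+3},p_{j+1},p_{j+2}]<0$. Thus a transverse wall separates the two remaining vectors. For a lateral wall $\{x,x^+,s_{vw}(x)\}$ the same follows from \eqref{vol}, since the two triangles $vww'$ containing the edge $vw$ have opposite orientations.

We find the number $d$ of Lemma \ref{criterion} by comparing volumes. The vectors of the tetrahedron $\{x,x^+,s_{vw}(x),s_{vw'}(x)\}$ are within $O(\eps)$ of $\Phi(x)$. By \eqref{vol}, for $vww'$ positively oriented, its cone meets the unit sphere in a set of volume
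$$\tfrac16\,|\Phi(x)|^{-4}\,\delta\,J(x)\,\mu(y_{vw},y_{vw'})+O(\eps^{9/2}).$$
There are $O(\eps^{-4})$ tetrahedra. Sum over $x\in A_v$, over the three choices of $v$ in a triangle, and over all triangles. By Lemma \ref{base}(i) and (iv), the total tends to
$$\int_B\Bigl(\int_0^{2\pi}|\Phi|^{-4}J\,d\theta\Bigr)\mu$$
as $N\to\infty$. This integral is the volume of the unit sphere, because $\Phi/|\Phi|$ is a diffeomorphism. On the other hand, the total equals $d$ times that volume. Hence $d=1$ for large~$N$. A small perturbation preserves the signs of the determinants and, by continuity of the volumes, the integer $d$.
\end{proof}

\begin{lem}\label{transverse}
Assume that $q_\Phi$ has a constant non-zero sign on the horizontal lifts of vectors in $\Omega$. Then for large $N$ the coefficient of $P(p_{j+2})$ in the relation of each transverse wall $\{p_{j+1},p_{j+2},p_{j+3}\}$ has the opposite sign.
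\end{lem}
\begin{proof}
Let $\lambda$ be this coefficient, and let $\beta>0$ be the coefficient of $P(p_{j+4})$. Apply the linear function $\det(P(p_j),P(p_{j+3}),P(p_{j+1}),\,\cdot\,)$ to the wall relation. This gives
$$\beta\,[p_j,p_{j+3},p_{j+1},p_{j+4}]+\lambda\,[p_j,p_{j+3},p_{j+1},p_{j+2}]=0.$$
The second determinant is positive by \eqref{orient}. The first one is given by \eqref{tw} with $x=p_j$ and $z=p_{j+1}$. By Lemma \ref{base}(i) and (ii), the length $|y_{vw}|$ is bounded below by a positive multiple of $\eps$. By (iii) and the compactness of $\Omega$, the number $|q_\Phi(\xi)|$ is then bounded below by a positive multiple of $\eps^2$. So the first determinant has the sign of~$q_\Phi$.
\end{proof}

\section{An example}\label{example}
The complex $\KK$ alone does not prevent contractions. The following example, which is not used later, shows why Section \ref{twisting} is needed.

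\begin{exam}
Take the round sphere, that is, $\Phi=\Phi_0$. Its twist is positive. By Lemma~\ref{transverse}, the coefficient of $P(p_{j+2})$ in the relation of a transverse wall is negative. By \eqref{second} we have
$$P(p_j)+P(p_{j+4})-P(p_{j+1})-P(p_{j+3})=O(\eps^3).$$
Expressing the right-hand side through $P(p_j),\dots,P(p_{j+3})$ changes the coefficients by $O(\eps)$. So all three generators of the wall have negative coefficients. The union of the two adjacent maximal cones is then a strongly convex cone over a triangular bipyramid, and removing the wall gives a coarser fan. After a perturbation making the vectors rational, every transverse wall therefore defines a small elementary contraction.
\end{exam}

\section{Absence of contractions}\label{final}
From now on $\Phi$ and $\Omega$ are those of Proposition \ref{negative}. By Lemma \ref{transverse}, for large $N$ each transverse wall $\{p_{j+1},p_{j+2},p_{j+3}\}$ is positive along the rung $\{p_{j+1},p_{j+3}\}$. We use the shifts to control the lateral walls.

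\begin{lem}\label{lateral}
For large $N$ the shifts can be chosen so that over each edge of $\TT$ one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item for all $j$ the wall $\{z_j,z_{j+1},z_{j+2}\}$ is positive along $\{z_{j+1},z_{j+2}\}$;
\item for all $j$ the wall $\{z_j,z_{j+1},z_{j+2}\}$ is positive along $\{z_j,z_{j+1}\}$.
\end{enumerate}
\end{lem}
\begin{proof}
For each edge of $\TT$ fix names $v,w$ for its ends and $b,b'$ for the two opposite vertices. By Lemma \ref{base}(i) and (ii) there are bounded numbers $\lambda_w,\lambda_b$ with
$$y_{vb'}=\lambda_wy_{vw}+\lambda_by_{vb}.$$
Put $\lambda_v=1-\lambda_w-\lambda_b$ and
$$\Lambda=h_{b'}-\lambda_vh_v-\lambda_wh_w-\lambda_bh_b.$$
Choose the shifts independently and uniformly at random in $[0,\eps^{3/2}]$. For a given edge, the event $|\Lambda|<\eps^{7/4}$ has probability at most $2\eps^{1/4}$. It depends on four shifts, and the vertex degrees are bounded. So it is independent of the family of all other such events, apart from a bounded number $r$ of them. The Lov\'asz local lemma \cite{EL75} states that events of probability at most $1/(4r)$ with this property can be avoided simultaneously. Thus for large $N$ we may assume that $|\Lambda|\geq\eps^{7/4}$ for all edges.

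Consider a lateral wall $\{z_j,z_{j+1},z_{j+2}\}$ over $vw$. Let $x_v\in A_v$ and $x_w\in A_w$ be the points $z_j,z_{j+1}$ in the appropriate order. Let $x_b\in A_b$ and $x_{b'}\in A_{b'}$ be the remaining vertices of the two adjacent tetrahedra. All these points are close to $x_v$. Put
$$U=\delta^{-1}\bigl(P(z_{j+2})-P(z_j)\bigr).$$
By \eqref{second} one has $U=G_\theta+O(\eps)$. Since $\Lambda=O(\eps^{3/2})$, formula \eqref{first} gives
$$P(x_{b'})-\lambda_vP(x_v)-\lambda_wP(x_w)-\lambda_bP(x_b)=\Lambda U+O(\eps^2).$$
The vectors
$$P(z_j),\qquad U,\qquad \eps^{-1}\bigl(P(z_{j+1})-P(z_j)\bigr),\qquad \eps^{-1}\bigl(P(x_b)-P(z_j)\bigr)$$
are bounded, and by \eqref{vol} their determinant is bounded away from zero. So the error term is a combination of them with coefficients $O(\eps^2)$. As $\eps^2/\delta$ is constant, the wall relation takes the form
\begin{multline*}
P(x_{b'})+O(1)\,P(x_b)+O(1)\,P(z_{j+1})\\
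+\Bigl(\frac{\Lambda}{\delta}+O(1)\Bigr)P(z_j)-\Bigl(\frac{\Lambda}{\delta}+O(1)\Bigr)P(z_{j+2})=0.
\end{multline*}
Here $\Lambda$ does not depend on $j$, and $|\Lambda|/\delta\geq 3\eps^{-1/4}/\pi$. For large $N$ we get (a) if $\Lambda>0$ and (b) if $\Lambda<0$.
\end{proof}

Fix a large $N$ and shifts as in Lemma \ref{lateral}. Positivity of a wall along a rung is an open condition. Using Proposition \ref{fan}, we perturb the vectors $P(x)$ so that they become rational and any four of them are linearly independent. We keep the notation $\Sigma$ for the resulting fan. Let $X$ be its toric variety. It is a complete $\QQ$-factorial fourfold. Its Picard number is the number of vertices of $\KK$ minus $4$, so $\rho(X)>1$.

\begin{thm}\label{fourfold}
The fourfold $X$ is contraction-free.
\end{thm}
\begin{proof}
Let $f$ be a contraction of $X$ that is not an isomorphism. Say that a face of $\KK$ is \emph{contracted} if $f$ maps the corresponding invariant subvariety to a point. Every wall containing a contracted rung is contracted. Conversely, by Lemma \ref{spread}, if a contracted wall is positive along a rung, then this rung is contracted.

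By Lemma \ref{toric} some wall is contracted. Every wall is positive along a rung, so some rung is contracted.

Suppose that a rung $\{z_j,z_{j+1}\}$ over an edge of $\TT$ is contracted. Then so are the two lateral walls containing it. In case (a) of Lemma \ref{lateral} it follows that $\{z_{j+1},z_{j+2}\}$ is contracted, and in case (b) that $\{z_{j-1},z_j\}$ is. The index $j$ is cyclic, so all rungs over this edge are contracted.

Take a triangle of $\TT$ containing this edge, and choose $j$ such that $\{p_{j+1},p_{j+2}\}$ lies over the edge. The transverse wall $\{p_{j+1},p_{j+2},p_{j+3}\}$ is contracted, hence so is the rung $\{p_{j+1},p_{j+3}\}$. This rung lies over the preceding side of the triangle. Repeating the argument, we see that all rungs over the three sides are contracted.

Any two triangles of $\TT$ are joined by a chain of triangles with common edges. Therefore all rungs of $\KK$, and hence all walls, are contracted. The union of the invariant curves of $X$ is connected and contains all fixed points. By Lemma \ref{toric} the morphism $f$ is constant.
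\end{proof}

\begin{corr}\label{noflips}
There is a configuration of vectors in general position in $\RR^4$, positively spanning $\RR^4$, with a triangulation that uses all the vectors and has no bistellar flips.
\end{corr}
\begin{proof}
Take the vectors $P(x)$ and the triangulation $\Sigma$. The vectors are in general position and all of them are used. So a flip would retriangulate a strongly convex union of two, three or four maximal cones without changing its boundary. Merging these cones gives a coarser complete rational fan, hence a birational contraction of $X$ that is not an isomorphism. This contradicts Theorem \ref{fourfold}.
\end{proof}

To raise the dimension we use the canonical extension of Ewald \cite{Ew86}, also known as the simplicial wedge.

\begin{proposition}\label{wedge}
Let $Z$ be a contraction-free complete $\QQ$-factorial toric variety of dimension $n\geq2$. Then there is such a variety $Z'$ of dimension $n+1$ with $\rho(Z')=\rho(Z)$.
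\end{proposition}
\begin{proof}
Place the fan of $Z$ in $\RR^n\times\{0\}\subset\RR^{n+1}$, and choose a ray generator $v$. Put $v'=(v,1)$ and $v''=(0,-1)$, so that $v=v'+v''$. The cones $\langle\sigma,v'\rangle$ and $\langle\sigma,v''\rangle$, where $\sigma$ runs over the maximal cones of $Z$, define a complete fan. For each $\sigma$ containing $v$, merge these two cones. Their union is the simplicial cone obtained from $\sigma$ by replacing $v$ with $v'$ and~$v''$. The result is a complete simplicial fan with one more ray than the fan of $Z$. Let $Z'$ be its toric variety. Then $\rho(Z')=\rho(Z)$.

Projecting along $v'$ and $v''$, we see that the divisors $D'=V(v')$ and $D''=V(v'')$ are isomorphic to $Z$. They meet in dimension $n-1>0$, and together they contain all fixed points of $Z'$.

Let $f$ be a contraction of $Z'$ that is not an isomorphism. It contracts an invariant curve $C$. If $C\not\subset D'\cup D''$, then $C=V(\sigma)$ for a maximal cone $\sigma=\langle m_1,\dots,m_n\rangle$ of $Z$ not containing $v$. Write $v=\sum\lambda_jm_j$. Some $\lambda_j$ is negative, and the wall relation is $v'+v''-\sum\lambda_jm_j=0$. So $\sigma$ is positive along some face $e$. By Lemma \ref{spread} the surface $V(e)$ is contracted, and it contains the curve $V(\langle e,v'\rangle)\subset D'$.

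In all cases $f$ contracts a curve in $D'$ or $D''$. As $Z$ is contraction-free, $f$ is constant on this divisor. Then it contracts $D'\cap D''$, so it is constant on the other divisor too. By Lemma \ref{toric} it is constant on $Z'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{fourfold} and Proposition \ref{wedge} give a contraction-free variety $X$ with $\rho(X)>1$ in each dimension $n\geq4$. Neither an isomorphism nor the map from $X$ to a point is elementary. In dimensions $1$, $2$ and $3$ an elementary contraction always exists, by the results recalled in \cite[Section 1]{FS26}.
\end{proof}

Our method leaves the following points open.

\begin{question}
Is there a smooth complete toric fourfold without elementary contractions?
\end{question}

\begin{question}
Our triangulation covers the whole sphere. Can the construction be adapted to give a triangulation without flips of a convex polytope in $\RR^3$, with interior vertices allowed and at least five vertices?
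\end{question}

\begin{problem}
Find the smallest Picard number of a complete $\QQ$-factorial toric fourfold without elementary contractions.
\end{problem}

\end{document}
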